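\documentclass[11pt]{article}

\usepackage[a4paper,hmargin=2.75cm,vmargin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[small]{titlesec}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\ai}{Ai}
\DeclareMathOperator{\bi}{Bi}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\defeq}{\coloneqq}

\title{\bf A short proof of the Dirichlet spectral asymptotics for perturbed
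Stark operators in the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lambda_n(q)$ and $\kappa_n(q)$ be the eigenvalues and logarithmic norming
constants of $-d^2/dx^2+x+q(x)$ in $L^2(\R_+)$ with a Dirichlet condition at the
origin. Toloza and Uribe proved that they are real analytic functions of
$q\in L^2_\R(\R_+,(1+x)^r dx)$, $r>1$, and found their asymptotics when $q'$ lies
in the same space. We give a short proof of this theorem. A classical identity
expresses $\kappa_n(q)$ through the integral of $q'$ against the squared
eigenfunction, and so both asymptotic formulas follow from a single estimate on
that eigenfunction. The proof gives the remainder $O(n^{-1})$ in both formulas for
every $r>1$, which removes the logarithmic factors of the original result for
$1<r<2$.
\end{abstract}

\bigskip
\noindent{\small\textbf{2020 MSC:} 34E10, 34L15, 34L20, 81Q10}


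\section{Introduction}

We study the high-energy behavior of the spectral data of the operator
\[
H_q \defeq -\frac{d^2}{dx^2}+x+q(x),\quad x\in\R_+\defeq[0,\infty),
\]
which acts in $L^2(\R_+)$ on functions that vanish at $x=0$. Fix $r>1$. Following
Toloza and Uribe \cite{tu}, we take the real perturbation $q$ from one of the spaces
\[
\cA_r \defeq L^2_\R(\R_+,(1+x)^r dx),\qquad
\fA_r \defeq \left\{q\in\cA_r\cap\mathrm{AC}_{\mathrm{loc}}[0,\infty) :
	q'\in\cA_r\right\},
\]
the second one with norm
$\norm{q}_{\fA_r}^2\defeq\norm{q}_{\cA_r}^2+\norm{q'}_{\cA_r}^2$.

For every real $q\in L^2(\R_+)$, the spectrum of $H_q$ is a sequence of simple
eigenvalues $\lambda_1(q)<\lambda_2(q)<\cdots$. Let $\phi_n(q)=\phi_n(q,\cdot)$ be
the $n$-th eigenfunction, normalized by $\phi_n'(q,0)=1$. It is real-valued, and the
logarithmic norming constant is\footnote{Thus $e^{\kappa_n}$ is the mass of the
spectral measure at $\lambda_n$, that is, minus the residue of the Weyl function. In
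terms of the square integrable solution $\psi(z,x)$ at energy $z$, one has
$e^{\kappa_n}=\psi'(\lambda_n,0)^2/\norm{\psi(\lambda_n,\cdot)}_2^2
=-\psi'(\lambda_n,0)/\partial_z\psi(\lambda_n,0)$. These are the standard equivalent
forms in which $\kappa_n$ is introduced in \cite[Section~1]{tu}.}
\[
\kappa_n(q) \defeq -\log\norm{\phi_n(q)}_2^2.
\]
When $q=0$, the square integrable solution at energy $\lambda$ is $\ai(x-\lambda)$.
Writing $0>a_1>a_2>\cdots$ for the zeros of the Airy function $\ai$, we therefore
have (see \cite[\S 9.9(iv)]{nist})
\begin{equation}
\label{eq:mu}
\mu_n \defeq \lambda_n(0) = -a_n \sim \bigl(\tfrac32\pi n\bigr)^{2/3}.
\end{equation}

The following statement collects Proposition~\ref{prop:analytic},
Theorem~\ref{thm:eigenvalues} and Theorem~\ref{thm:norming}.

\begin{thm}
For each $n\in\N$, the maps $\lambda_n$ and $\kappa_n$ are real analytic on
$L^2_\R(\R_+)$, and hence on $\cA_r$. As $n\to\infty$,
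\begin{align*}
\lambda_n(q)
	&= -a_n+\frac{\pi}{(-a_n)^{1/2}}\int_0^\infty\ai^2(x+a_n)q(x)\,dx+O(n^{-1}),
\\[1mm]
\kappa_n(q)
	&= -\frac{2\pi}{(-a_n)^{1/2}}\int_0^\infty\ai(x+a_n)\ai'(x+a_n)q(x)\,dx+O(n^{-1}),
\end{align*}
and both remainders are uniform on bounded subsets of $\fA_r$.
\end{thm}

This contains the main theorem of \cite{tu}. That theorem asserts analyticity on
$\cA_r$ and the same two formulas with remainders $O(n^{-1/3}\omega_r^2(n))$ and
$O(\omega_r^3(n))$, where $\omega_r(n)=n^{-1/3}\log^{1/2}n$ for $1<r<2$ and
$\omega_r(n)=n^{-1/3}$ for $r\ge2$. These remainders agree with ours for $r\ge2$,
and are larger by the factors $\log n$ and $\log^{3/2}n$ for $1<r<2$.

The proof in \cite{tu} constructs four solutions by Volterra series for complex
energy, estimates derivatives with respect to the energy up to second order, locates
the eigenvalues by Rouch\'e's theorem, and then tracks cancellations in the gradient
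of $\kappa_n$. None of these steps is needed here. We start from the exact formulas
\[
\lambda_n(q)-\mu_n
	= \int_0^1\frac{\int_0^\infty q\,\phi_n(tq)^2\,dx}{\norm{\phi_n(tq)}_2^2}\,dt,
\qquad
e^{-\kappa_n(q)} = \norm{\phi_n(q)}_2^2 = 1-\int_0^\infty q'\phi_n(q)^2\,dx.
\]
The second one gives the norming constant directly, and it also controls the
denominator in the first. It remains to evaluate $\int v\,\phi_n^2\,dx$ for $v=q$
and $v=q'$, which takes one application of variation of constants at the real energy
$\lambda_n(q)$. Analyticity is obtained separately, from the implicit function
theorem applied to the eigenvalue equation itself.

Each ingredient has a known origin. The second formula is the identity for the
$S$-wave function at the origin that is attributed to Schwinger in the literature on
quarkonium; see \cite{quigg} and \cite[\S 2.2]{richard}. It reflects the behavior of
the equation under translations, as does the use of $\partial_z\psi+\partial_x\psi$
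in \cite[Section~3]{tu}. The first is the Hellmann--Feynman formula integrated along
a segment, as in \cite{poeschel,tu}. From \cite{tu} we also keep the weighted
integral of Lemma~\ref{lem:weight} and the mean value argument that replaces
$\lambda_n(q)$ by $\mu_n$. The proof of analyticity is a standard argument for simple
eigenvalues; compare \cite{crandall} and \cite[Ch.~VII]{kato}. Our contribution is
the reduction of both asymptotic formulas to one eigenfunction estimate, together
with the sharper bound in Lemma~\ref{lem:weight}.

Earlier results for the half-line include \cite{mk,lk}, which use transformation
operators under stronger decay assumptions, and \cite{tu-early}, which gives the
leading terms of the spectral data for $q\in L^1(\R_+)$. The method of \cite{tu} is
modeled on \cite{poeschel} and on work about the perturbed harmonic oscillator such
as \cite{chelkak}; it is extended to mixed boundary conditions in \cite{tu-mixed}. We
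know of no previous alternative proof of the theorem of \cite{tu}.

Section~\ref{sec:prelim} sets up the operator and the weighted bound. The
eigenfunctions are estimated in Section~\ref{sec:estimates}, and analyticity is
proved in Section~\ref{sec:analytic}. Sections~\ref{sec:eigenvalues} and
\ref{sec:norming} contain the two asymptotic formulas. The Appendix lists the
properties of Airy functions that we use.


\section{Preliminaries}
\label{sec:prelim}

We write $L^s$ for the complex space $L^s(\R_+)$ and $\norm{\cdot}_s$ for its norm.
Integrals without limits are taken over $\R_+$. We shall use twice the fact that a
locally absolutely continuous function $F$ with $F,F'\in L^1$ tends to zero at
infinity.

The operator $H_0$ is associated with the closed form
$\int(\abs{f'}^2+x\abs{f}^2)\,dx$ on the functions $f\in H^1_0(0,\infty)$ with
$x^{1/2}f\in L^2$. It is nonnegative and has compact resolvent. Let $\cD$ be its
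domain, equipped with the graph norm. Since $f''=xf-H_0f$, restriction maps $\cD$
continuously into $H^2(0,1)$, so $f\mapsto f'(0)$ is continuous on $\cD$. The
inequalities $\norm{f}_\infty^2\le2\norm{f}_2\norm{f'}_2$ and
$\norm{f'}_2^2\le\norm{H_0f}_2\norm{f}_2$ give
\begin{equation}
\label{eq:relative}
\norm{qf}_2\le\sqrt2\,\norm{q}_2\norm{H_0f}_2^{1/4}\norm{f}_2^{3/4},
\quad q\in L^2,\ f\in\cD.
\end{equation}
Thus $q$ is $H_0$-bounded with relative bound zero. By the Kato--Rellich theorem
\cite[Ch.~V, \S 4]{kato}, for real $q$ the operator $H_q=H_0+q$ is self-adjoint on
$\cD$ and bounded below, uniformly for $q$ in any ball of $L^2_\R$. Its resolvent is
compact because $\cD$ embeds compactly in $L^2$. Its eigenvalues are simple because
an eigenfunction is determined by its derivative at $0$. On a ball of $L^2_\R$, and
for $c$ large, the positive compact operator $(H_q+c)^{-1}$ is norm continuous in $q$
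by \eqref{eq:relative}. The min-max principle then shows that each $\lambda_n$ is
continuous on $L^2_\R$.

For the asymptotic statements we fix $R>0$ and set
\[
\cU\defeq\{q\in\fA_r:\norm{q}_{\fA_r}\le R\}.
\]
\emph{The constants $C$, and those implied by $O(\cdot)$, depend only on $r$ and $R$.
Estimates involving $n$ are asserted for $n\ge N$, where $N$ also depends only on $r$
and $R$.} If $q\in\cU$, then $\norm{q}_\infty^2\le2\norm{q}_2\norm{q'}_2\le R^2$, so
the min-max principle gives
\begin{equation}
\label{eq:a-priori}
\lambda_n(q)\ge\mu_n-R\ge\tfrac12\mu_n,\quad q\in\cU.
\end{equation}

For $\lambda>0$, define the weight
\[
w_\lambda(x)\defeq(1+\abs{x-\lambda})^{-1/4}.
\]
The next bound is a version of \cite[Lemma~2.1]{tu} without the logarithm.

\begin{lemma}
\label{lem:weight}
If $v\in\cA_r$ and $\lambda>0$, then
\[
\int\abs{v}\,dx\le C\norm{v}_{\cA_r}
\quad\text{and}\quad
\int w_\lambda^2\abs{v}\,dx\le C\lambda^{-1/2}\norm{v}_{\cA_r}.
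\]
\end{lemma}
\begin{proof}
Put $s=1+\abs{x-\lambda}$ and $t=1+x$. Since $\max(s,t)\ge\lambda/2$ and $r>1$,
\[
s^{-1}t^{-r}\le\max(s,t)^{-1}\min(s,t)^{-r}\le\frac2\lambda\,(s^{-r}+t^{-r}).
\]
Now $\int t^{-r}dx=1/(r-1)$ and $\int s^{-r}dx\le2/(r-1)$, so
$\int w_\lambda^4(1+x)^{-r}dx\le C/\lambda$. Both claims follow from the
Cauchy--Schwarz inequality.
\end{proof}


\section{Estimates on the eigenfunctions}
\label{sec:estimates}

\begin{lemma}
\label{lem:pointwise}
Let $q\in\cU$, $\lambda=\lambda_n(q)$ and $\phi=\phi_n(q)$. Then, for all $x\ge0$,
\begin{gather}
\phi^2(x)\le C\mu_n^{-1/2}w_\lambda^2(x),\label{eq:size}
\\[1mm]
\abs{\phi^2(x)-\pi^2\bi^2(-\lambda)\ai^2(x-\lambda)}
	\le C\mu_n^{-1}w_\lambda^2(x).\label{eq:shape}
\end{gather}
\end{lemma}
\begin{proof}
Let $\psi_0(x)=\sqrt\pi\ai(x-\lambda)$, $\theta_0(x)=\sqrt\pi\bi(x-\lambda)$ and
$W(f,g)=fg'-f'g$. Then $W(\psi_0,\theta_0)=1$, while
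$W(\psi_0,\phi)'=q\psi_0\phi$ and $W(\theta_0,\phi)'=q\theta_0\phi$. The function
$W(\psi_0,\phi)$ and its derivative are integrable, because
$\psi_0,\psi_0',\phi,\phi'\in L^2$ and $q$ is bounded; hence it vanishes at infinity.
Using also $\phi(0)=0$ and $\phi'(0)=1$, we get
\[
W(\psi_0,\phi)(x)=-\int_x^\infty q\psi_0\phi\,dy,
\qquad
W(\theta_0,\phi)(x)=\theta_0(0)+\int_0^x q\theta_0\phi\,dy.
\]
Substitution into $\phi=\theta_0W(\psi_0,\phi)-\psi_0W(\theta_0,\phi)$ gives
\[
\phi(x)+G(x,0)=-\int G(x,y)q(y)\phi(y)\,dy,
\qquad
G(x,y)\defeq\psi_0(\max\{x,y\})\,\theta_0(\min\{x,y\}).
\]
By Lemma~\ref{lem:airy}\ref{it:size}, $\abs{G(x,y)}\le Cw_\lambda(x)w_\lambda(y)$,
and $w_\lambda(0)\le C\mu_n^{-1/4}$ by \eqref{eq:a-priori}. Therefore
\begin{equation}
\label{eq:two-bounds}
\abs{G(x,0)}\le C\mu_n^{-1/4}w_\lambda(x),
\qquad
\abs{\phi(x)+G(x,0)}\le CI\,w_\lambda(x),
\end{equation}
where $I\defeq\int w_\lambda\abs{q\phi}\,dx\le\norm{q}_2\norm{\phi}_2<\infty$. Add
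these two inequalities, multiply by $w_\lambda\abs{q}$ and integrate.
Lemma~\ref{lem:weight} yields
\[
I\le C\mu_n^{-1/2}\bigl(\mu_n^{-1/4}+I\bigr).
\]
For large $n$ the coefficient of $I$ on the right is at most $1/2$, so
$I\le C\mu_n^{-3/4}$. Now \eqref{eq:two-bounds} gives \eqref{eq:size}, and also
\[
\abs{\phi^2(x)-G^2(x,0)}
	\le\abs{\phi(x)+G(x,0)}\bigl(\abs{\phi(x)}+\abs{G(x,0)}\bigr)
	\le C\mu_n^{-1}w_\lambda^2(x),
\]
which is \eqref{eq:shape}.
\end{proof}

Next comes Schwinger's identity, in the normalization $\phi_n'(q,0)=1$.

\begin{lemma}
\label{lem:identity}
For all $q\in\fA_r$ and $n\in\N$,
\[
\norm{\phi_n(q)}_2^2=1-\int q'\phi_n(q)^2\,dx.
\]
\end{lemma}
\begin{proof}
Write $\lambda=\lambda_n(q)$, $\phi=\phi_n(q)$ and
$E=(\phi')^2+(\lambda-x-q)\phi^2$. The function $E$ is locally absolutely continuous,
and the eigenvalue equation gives $E'=-(1+q')\phi^2$. We have $E\in L^1$ because
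$\phi$ lies in the form domain of $H_0$ and $q$ is bounded. We have $E'\in L^1$
because $\phi\in L^2\cap L^\infty$ and $q'\in L^1$. Hence $E$ vanishes at infinity,
and $1=E(0)=\int(1+q')\phi^2\,dx$.
\end{proof}

For $q\in\cU$ and $v\in\cA_r$, inequality \eqref{eq:size}, Lemma~\ref{lem:weight} and
\eqref{eq:a-priori} give
\begin{equation}
\label{eq:small}
\int\abs{v}\,\phi_n(q)^2\,dx\le C\mu_n^{-1}\norm{v}_{\cA_r}.
\end{equation}
Taking $v=q'$ and applying Lemma~\ref{lem:identity}, we obtain
\begin{equation}
\label{eq:norm}
\norm{\phi_n(q)}_2^2=1+O(\mu_n^{-1}),\quad q\in\cU.
\end{equation}


\section{Analyticity of the spectral data}
\label{sec:analytic}

A map between open subsets of complex Banach spaces is analytic if it is continuously
Fr\'echet differentiable over $\C$. A map on a real Banach space is real analytic if
near each point it has an analytic extension to the complexification. We use the
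implicit function theorem in the following form \cite[Appendix~B]{poeschel}: if $F$
is analytic, $F(\xi_0,\eta_0)=0$ and $\partial_\eta F(\xi_0,\eta_0)$ is an
isomorphism, then there is an analytic map $\eta(\xi)$, defined near $\xi_0$, with
$\eta(\xi_0)=\eta_0$ and $F(\xi,\eta(\xi))=0$.

\begin{proposition}
\label{prop:analytic}
For each $n\in\N$, the maps $\lambda_n$ and $\kappa_n$ are real analytic on $L^2_\R$
and on $\cA_r$. Moreover, for $q\in L^2_\R$ and $t\in\R$,
\begin{equation}
\label{eq:hf}
\frac{d}{dt}\lambda_n(tq)=\frac{\int q\,\phi_n(tq)^2\,dx}{\norm{\phi_n(tq)}_2^2}.
\end{equation}
\end{proposition}
\begin{proof}
Fix $q\in L^2_\R$ and write $\lambda=\lambda_n(q)$, $\phi=\phi_n(q)$. The map
\[
F:L^2\times\C\times\cD\to L^2\times\C,
\qquad
F(p,z,f)\defeq\bigl((H_0+p-z)f,\ f'(0)-1\bigr),
\]
is a continuous polynomial by \eqref{eq:relative}, and $F(q,\lambda,\phi)=0$. Its
derivative with respect to $(z,f)$ at this point is
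\[
(\nu,h)\mapsto\bigl((H_q-\lambda)h-\nu\phi,\ h'(0)\bigr).
\]
This bounded map is bijective. Indeed, $H_q-\lambda$ has kernel $\C\phi$ and range
$\{\phi\}^\perp$. So, given $g\in L^2$, the equation $(H_q-\lambda)h=g+\nu\phi$ is
solvable for exactly one $\nu$, and it determines $h$ up to a multiple of $\phi$.
Since $\phi'(0)=1$, exactly one multiple gives $h'(0)$ a prescribed value.

We obtain analytic maps $z(p)\in\C$ and $f(p)\in\cD$, defined near $q$ in $L^2$, with
$F(p,z(p),f(p))=0$, $z(q)=\lambda$ and $f(q)=\phi$. For real $p$ near $q$, the number
$z(p)$ is an eigenvalue of $H_p$. By continuity it lies strictly between
$\lambda_{n-1}(p)$ and $\lambda_{n+1}(p)$, where $\lambda_0\defeq-\infty$. Hence
$z(p)=\lambda_n(p)$ and $f(p)=\phi_n(p)$. As $\int f(p)^2dx$ has positive real part
near $q$, the functions $z(p)$ and $-\log\int f(p)^2dx$ are analytic extensions of
$\lambda_n$ and $\kappa_n$. Analyticity on $\cA_r$ follows because the inclusion
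$\cA_r\subset L^2_\R$ is continuous.

Finally, differentiate $(H_0+tq-\lambda_n(tq))\phi_n(tq)=0$ with respect to $t$ and
take the inner product with $\phi_n(tq)$. The term containing
$\partial_t\phi_n(tq)\in\cD$ vanishes by self-adjointness, and \eqref{eq:hf} remains.
\end{proof}


\section{The eigenvalues}
\label{sec:eigenvalues}

If $q\in\cU$, then $tq\in\cU$ for $0\le t\le1$. Integrating \eqref{eq:hf} and using
\eqref{eq:small} and \eqref{eq:norm}, we find
\begin{equation}
\label{eq:segment}
\lambda_n(q)-\mu_n=\int_0^1\!\!\int q\,\phi_n(tq)^2\,dx\,dt+O(\mu_n^{-2}).
\end{equation}
In particular, by \eqref{eq:small} again,
\begin{equation}
\label{eq:location}
\lambda_n(q)-\mu_n=O(\mu_n^{-1}),\quad q\in\cU.
\end{equation}
This allows us to replace $\lambda_n(q)$ by $\mu_n$ in \eqref{eq:shape}. The result
is the estimate from which both asymptotic formulas follow.

\begin{lemma}
\label{lem:main}
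If $q\in\cU$ and $\norm{v}_{\cA_r}\le R$, then
\[
\int v\,\phi_n(q)^2\,dx=\pi\mu_n^{-1/2}\int\ai^2(x-\mu_n)v(x)\,dx+O(n^{-1}).
\]
\end{lemma}
\begin{proof}
Let $\lambda=\lambda_n(q)$. By \eqref{eq:location} and parts \ref{it:lipschitz} and
\ref{it:zero} of Lemma~\ref{lem:airy},
\[
\pi\bi^2(-\lambda)=\mu_n^{-1/2}+O(\mu_n^{-1}),
\qquad
\ai^2(x-\lambda)=\ai^2(x-\mu_n)+O(\mu_n^{-1}),
\]
uniformly in $x$. Insert the first relation in \eqref{eq:shape}, noting that
$\ai^2(x-\lambda)\le Cw_\lambda^2(x)$ by Lemma~\ref{lem:airy}\ref{it:size}, and then
insert the second. This gives
\[
\abs{\phi_n(q,x)^2-\pi\mu_n^{-1/2}\ai^2(x-\mu_n)}
	\le C\mu_n^{-1}w_\lambda^2(x)+C\mu_n^{-3/2}.
\]
By Lemma~\ref{lem:weight}, the integral of the right side against $\abs{v}$ is
$O(\mu_n^{-3/2})$, which is $O(n^{-1})$ by \eqref{eq:mu}.
\end{proof}

\begin{theorem}
\label{thm:eigenvalues}
Uniformly for $q$ in bounded subsets of $\fA_r$,
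\[
\lambda_n(q)
	=-a_n+\frac{\pi}{(-a_n)^{1/2}}\int_0^\infty\ai^2(x+a_n)q(x)\,dx+O(n^{-1}).
\]
\end{theorem}
\begin{proof}
Let $q\in\cU$. Apply Lemma~\ref{lem:main}, with potential $tq$ and $v=q$, to the inner
integral in \eqref{eq:segment}. The main term does not depend on $t$, and the
remainder is uniform in $t\in[0,1]$. Since $\mu_n=-a_n$, $\mu_n^{-2}=O(n^{-4/3})$ and
$R$ is arbitrary, the assertion follows.
\end{proof}


\section{The norming constants}
\label{sec:norming}

\begin{theorem}
\label{thm:norming}
Uniformly for $q$ in bounded subsets of $\fA_r$,
\[
\kappa_n(q)
	=-\frac{2\pi}{(-a_n)^{1/2}}\int_0^\infty\ai(x+a_n)\ai'(x+a_n)q(x)\,dx+O(n^{-1}).
\]
\end{theorem}
\begin{proof}
Let $q\in\cU$. By Lemma~\ref{lem:identity} and \eqref{eq:small},
\[
\kappa_n(q)=-\log\Bigl(1-\int q'\phi_n(q)^2\,dx\Bigr)
	=\int q'\phi_n(q)^2\,dx+O(\mu_n^{-2}).
\]
Lemma~\ref{lem:main} with $v=q'$ turns this into
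\[
\kappa_n(q)=\frac{\pi}{(-a_n)^{1/2}}\int\ai^2(x+a_n)q'(x)\,dx+O(n^{-1}).
\]
Now integrate by parts. The boundary terms vanish because $\ai(a_n)=0$, $\ai$ tends
to zero at $+\infty$, and $q$ is bounded.
\end{proof}


\appendix

\section{Facts about the Airy functions}

The functions $\ai$ and $\bi$ solve $f''(s)=sf(s)$, and their Wronskian is $1/\pi$
\cite[\S 9.2]{nist}. We need them only on the real line. With
$\zeta=\frac23s^{3/2}$, the classical expansions \cite[\S 9.7(ii)]{nist} give, as
$s\to+\infty$,
\begin{gather*}
\ai(s)\sim\frac{e^{-\zeta}}{2\sqrt\pi\,s^{1/4}},\qquad
\ai'(s)\sim-\frac{s^{1/4}e^{-\zeta}}{2\sqrt\pi},\qquad
\bi(s)\sim\frac{e^{\zeta}}{\sqrt\pi\,s^{1/4}},
\\[1mm]
\ai(-s)=\frac{\cos(\zeta-\frac\pi4)+O(s^{-3/2})}{\sqrt\pi\,s^{1/4}},\qquad
\bi(-s)=\frac{-\sin(\zeta-\frac\pi4)+O(s^{-3/2})}{\sqrt\pi\,s^{1/4}},
\end{gather*}
and $\abs{\ai'(-s)}+\abs{\bi'(-s)}=O(s^{1/4})$.

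\begin{lemma}
\label{lem:airy}
The following hold with absolute constants.
\begin{enumerate}[label={(\roman*)}]
\item\label{it:size}
	$\ai^2(s)\le C(1+\abs{s})^{-1/2}$ for all $s\in\R$, and
	$\abs{\ai(s)\bi(t)}\le C(1+\abs{s})^{-1/4}(1+\abs{t})^{-1/4}$ whenever $t\le s$.
\item\label{it:lipschitz}
	$\ai^2$ is Lipschitz on $\R$, and $\bi^2$ is Lipschitz on $(-\infty,0]$.
\item\label{it:zero}
	$\pi\bi^2(-\mu_n)=\mu_n^{-1/2}+O(\mu_n^{-2})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $g(s)=\exp\bigl(\frac23\max\{s,0\}^{3/2}\bigr)$. The expansions and continuity
show that
\[
\abs{\ai(s)}\le C(1+\abs{s})^{-1/4}g(s)^{-1},\qquad
\abs{\bi(s)}\le C(1+\abs{s})^{-1/4}g(s)
\]
on $\R$. Since $g\ge1$ is nondecreasing, \ref{it:size} follows. The expansions also
show that $\ai\ai'$ is bounded on $\R$ and that $\bi\bi'$ is bounded on
$(-\infty,0]$, which gives \ref{it:lipschitz}. For \ref{it:zero}, set $s=\mu_n$ in
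$\pi\bigl(\ai^2(-s)+\bi^2(-s)\bigr)=s^{-1/2}+O(s^{-2})$ and use $\ai(-\mu_n)=0$.
\end{proof}


\end{document}
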